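\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{MMthm}{Margulis--Mochizuki Theorem}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\End}{\mathcal{E}nd\,}

\begin{document}

\title{Clumps and Infinitesimal Deformations of \'Etale Correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that an \'etale correspondence of projective curves without a core over $\overline{\mathbb{F}}_p$ has a finite orbit whenever it deforms to first order or lifts modulo $p^2$. In the second case, for $p \geq 5$, the orbit satisfies the Eichler mass formula and the lift is unique. We also bound the embedding dimension of the deformation ring by $1+\log_p(2g-2)$, which is asymptotically sharp up to a factor of two.
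\end{abstract}

\section{Introduction}

A distinguishing feature of Shimura curves is their supply of Hecke correspondences. By an \emph{\'etale correspondence} over an algebraically closed field $k$ we mean a diagram
$$ \cC = \big( X \xleftarrow{\ f\ } Z \xrightarrow{\ h\ } Y \big) $$
of finite \'etale maps between smooth connected projective curves of genus at least two. It has \emph{no core} if $k(X) \cap k(Y) = k$ inside $k(Z)$. Over the complex numbers, this property characterizes Shimura curves.

\begin{MMthm} \cite{Margulis, MochizukiCorr}
If an \'etale correspondence over $\mathbb{C}$ has no core, then $X$, $Y$ and $Z$ are uniformized by arithmetic Fuchsian groups. In particular, the correspondence does not move in a nontrivial family.
\end{MMthm}

The situation in characteristic $p$ was studied by Krishnamoorthy \cite{Core}, who points out two new phenomena. First, there are further examples, coming from Igusa curves, Drinfeld modular curves and central leaves, and some of these do deform. Second, there can be finite orbits. A \emph{clump} is a nonempty finite set $S \subset Z(k)$ with $f^{-1}(f(S)) = S = h^{-1}(h(S))$. The model is the supersingular locus on a Shimura curve of genus $g$ over $\mathbb{Q}$, which has $(p-1)(g-1)$ points by the Eichler mass formula.

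Extending a theorem of Hallouin and Perret \cite{HP}, Krishnamoorthy proved that an \'etale correspondence without a core has at most one clump, and none in characteristic zero \cite[Theorem 9.6, Corollary 9.2]{Core}; see also \cite{Bellaiche}. He asked whether in characteristic $p$ there is always a clump, or equivalently an invariant pluricanonical form \cite[\S 9]{Core}. In the examples above, the clump is found using a moduli interpretation. Likewise, the criterion of \cite{Rank2} for lifting a correspondence to characteristic zero starts from additional data, namely a rank two local system.

In this paper, we answer the question for every correspondence over $\overline{\mathbb{F}}_p$ that is not completely rigid, and we bound how far rigidity can fail. No additional data are assumed. From now on $k = \overline{\mathbb{F}}_p$, and $W(k)$ is its ring of Witt vectors. Let $(R, \fm)$ be the universal deformation ring of $\cC$ over $W(k)$, and let $e = \dim_k \fm / \fm^2$. Thus $e \geq 1$ exactly when $\cC$ has a nontrivial first-order deformation or lifts to $W_2(k)$. We write $g$ for the genus of $X$ and $K$ for the canonical bundle. If there is a clump $S$, we write $s$ for the number of points of $f(S)$.

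\begin{theorem}
\label{mainthm}
Let $\cC$ be an \'etale correspondence without a core over $\overline{\mathbb{F}}_p$.
\begin{enumerate}
\item If $e \geq 1$, then $\cC$ has a clump $S$ and a nonzero invariant pluricanonical form. Either $s < 2g-2$, or $s = (q-1)(g-1)$ for a power $q$ of $p$.
\item If $e \geq 2$, then $2^e s < 2g-2$ and $p^{e-1} < 2g-2$.
\item If $p$ is odd and $\cC$ lifts to $W_2(k)$, then $R$ is $W(k)$ or $W_n(k)$ for some $n \geq 2$. If moreover $p \geq 5$, then there is a power $q$ of $p$ such that
$$ K^{q-1} \cong \cO(2S) \qquad \text{and} \qquad s = (q-1)(g-1). $$
\end{enumerate}
\end{theorem}

By (2), the ring $R$ is a quotient of a discrete valuation ring whenever $p \geq 2g-2$ or $s \geq (g-1)/2$. By (3), a lift modulo $p^2$ already produces the analogues of the Hasse invariant and the mass formula. It also follows that a Hecke correspondence without a core, with a smooth \'etale model over $W(k)$ for odd $p$, has no first-order deformations in characteristic $p$. The logarithmic growth of $e$ permitted by (2) really occurs: we show in Proposition \ref{Igusa} that, in every characteristic, Igusa curves give examples of arbitrarily large genus with $e \geq \frac{1}{2} \log_p (2g-2) - O(1)$.

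The theorem leaves two things undecided. It says nothing about clumps when $R = k$, so it does not answer Krishnamoorthy's question in that case. It also does not determine whether the rings $W_n(k)$ with $n \geq 2$ occur in (3).

The proof attaches to a deformation an invariant vector bundle of rank two. If all its Frobenius pullbacks were semistable, a theorem of Lange and Stuhler \cite{LS} would give it finite monodromy, and this would produce a core. Some pullback is therefore unstable, and the destabilizing subbundle cuts out the clump. For a lift modulo $p^2$, the bundle is Mochizuki's FL-bundle \cite[Chapter II]{MochizukiOrd}, built from the cocycle of \cite{DI}. Our use of the second fundamental form is standard in the study of Frobenius-unstable bundles (see \cite{JRXY}), and the iteration of Frobenius is close to the Higgs--de Rham flows of \cite{LSZ, KS}.

Section 2 sets up invariant bundles and describes $\fm/\fm^2$ in terms of them. Section 3 contains the proof of Theorem \ref{mainthm}, followed by the Igusa examples.

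\section{Preliminaries}

We fix an \'etale correspondence $\cC$ without a core over $k = \overline{\mathbb{F}}_p$. We write $T = K^{-1}$ for the tangent bundle and $F$ for the absolute Frobenius.

\subsection{Invariant Bundles and Divisors}

An \textit{invariant bundle} $E$ consists of vector bundles $E_X$ on $X$ and $E_Y$ on $Y$, together with an isomorphism $f^* E_X \cong h^* E_Y$. A section, subbundle, connection or divisor on $Z$ is \textit{invariant} if it is pulled back both from $X$ and from $Y$. Since $f$ and $h$ are \'etale, $K$ is invariant, and so is a clump regarded as a reduced divisor. Frobenius pullback preserves invariance.

The degrees of invariant objects on $X$, $Y$ and $Z$ are in fixed proportions. We always measure degrees on $X$, and we put $\kappa = \deg K = 2g-2$. Harder--Narasimhan filtrations commute with \'etale pullback. Hence an invariant bundle is semistable on one of the three curves if and only if it is semistable on all of them, and its maximal destabilizing subbundle is invariant.

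The next lemma is in \cite[\S\S 8--9]{Core}, apart from the condition on $\gcd(a,b)$. Over $\overline{\mathbb{F}}_p$ the proof is short.

\begin{lemma}
\label{Divisors}
Suppose that there is a nonzero invariant divisor.
\begin{enumerate}
\item There is a unique clump $S$. Every invariant divisor is an integer multiple of $S$, and every invariant function $S \to k$ is constant.
\item There is an invariant section of $K^a$ with divisor $bS$, for some positive integers $a,b$ such that $p \nmid \gcd(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $k$, every line bundle of degree zero on a curve is torsion. If $D$ is an invariant divisor of degree zero, then a positive multiple of $D$ is the divisor of a function in $k(X)$ and of a function in $k(Y)$. These are proportional on $Z$, so they lie in $k(X) \cap k(Y) = k$, and $D = 0$. Thus any two invariant divisors are proportional. The support of a nonzero invariant divisor is a clump, and so is each nonempty level set of an invariant function on a clump. This proves (1).

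The bundle $K^s(-\kappa S)$ has degree zero. Hence there are pluricanonical forms of the same weight on $X$ and $Y$ whose pullbacks have the same divisor, and after scaling the pullbacks agree. Let $H$ be a nonzero invariant section of $K^a$ with $a \geq 1$ minimal, and let $bS$ be its divisor. Suppose that $p$ divides $a$ and $b$, and write $H = y \, (du)^a$ in a local coordinate $u$. Then $dy/y$ is independent of $u$, regular, and invariant, so it vanishes by the minimality of $a$. But then $y^{1/p} (du)^{a/p}$ is an invariant form of smaller weight, a contradiction.
\end{proof}

\subsection{Extensions and Principal Parts}

For an invariant line bundle $M$, let $H^1(\cC, M)$ be the space of pairs of classes in $H^1(X,M_X)$ and $H^1(Y,M_Y)$ that agree on $Z$. If $\deg M < 0$, then extensions of $\cO$ by $M$ have no automorphisms, so an element of $H^1(\cC,M)$ determines an invariant extension
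$$ 0 \to M \to E \to \cO \to 0 . $$

A \textit{principal part} of $M$ is a section $\varphi$ of $M(D)/M$ for some effective divisor $D$. The least such $D$ is its polar divisor, and we write $\delta \varphi$ for its coboundary in $H^1$. The polar divisor of a nonzero invariant principal part is $jS$ for some $j \geq 1$, and we call $j$ its \textit{order}. Its Frobenius pullback $\varphi^p$ is a principal part of $M^p$ of order $pj$. We use three elementary facts.

\begin{enumerate}
\item[(P1)] The class of $E$ is the coboundary of a principal part with polar divisor $D$ if and only if $E$ has a line subbundle that maps isomorphically onto $\cO(-D) \subset \cO$. Indeed, such a subbundle is spanned by a rational lift of $1$, and the principal part is the difference between local regular lifts and this one.
\item[(P2)] Two principal parts with the same coboundary, both with polar divisor of degree less than $-\frac12 \deg M$, are equal. Indeed, their difference comes from a section of a line bundle of negative degree.
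\item[(P3)] Two invariant principal parts of $M$ of the same order $j$ have proportional leading terms in $M(jS)|_S$. Indeed, the ratio is an invariant function on $S$.
\end{enumerate}

\subsection{The Deformation Ring}

Finite \'etale covers lift uniquely to infinitesimal thickenings, and our curves have no infinitesimal automorphisms. The deformation functor of $\cC$ is therefore $\mathrm{Def}(X) \times_{\mathrm{Def}(Z)} \mathrm{Def}(Y)$. It is pro-represented by a complete Noetherian local $W(k)$-algebra $R$, and $\fm/(\fm^2,p)$ is dual to $H^1(\cC,T)$. We have $p \notin \fm^2$ if and only if there is a $W(k)$-algebra map $R \to W_2(k)$. Hence $e = \dim H^1(\cC,T) + 1$ if $\cC$ lifts to $W_2(k)$, and $e = \dim H^1(\cC,T)$ otherwise.

Recall that a Frobenius pullback $F^*E$ has a canonical connection $\nabla$, for which pulled back sections are horizontal. By Cartier descent, its horizontal subbundles are exactly the pullbacks of subbundles of $E$ \cite[Theorem 5.1]{Katz}. In particular, $T^p = F^*T$ has a canonical connection.

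Suppose that $\cC$ lifts to $W_2(k)$, and fix a lift. On any of the three lifted curves, choose lifts $F_\alpha$ of $F$ on the members of an affine open cover. As in \cite{DI}, put
$$ c_{\alpha\beta} = (F_\alpha^* - F_\beta^*)/p \in T^p, \qquad \zeta_\alpha = dF_\alpha / p \in T^p \otimes K . $$
Then $\nabla c_{\alpha\beta} = \zeta_\alpha - \zeta_\beta$. If $F_\alpha^* u = u^p + pz$ in a local coordinate, then
\begin{equation}
\label{eqn:zeta}
\zeta_\alpha = F^*\partial_u \otimes (u^{p-1} du + dz).
\end{equation}
The class of $(c_{\alpha\beta})$ is independent of the $F_\alpha$, and lifts of Frobenius extend uniquely to \'etale covers. We therefore obtain a class $o \in H^1(\cC,T^p)$.

Let $V \subset H^1(\cC,T^p)$ be the space of classes $w = \lambda o + F^* v$ with $\lambda \in k$ and $v \in H^1(\cC,T)$. If $\cC$ does not lift, we allow only $\lambda = 0$.

\begin{lemma}
\label{Connection}
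The extension of $\cO$ by $T^p$ defined by $w = \lambda o + F^*v$ has a unique connection inducing the canonical connections on $T^p$ and $\cO$, and this connection is invariant. If $\lambda \neq 0$, then no rational lift of $1$ is horizontal. Moreover, $\dim V = e$.
\end{lemma}

\begin{proof}
Choose local lifts $\sigma_\alpha$ of $1$ with $\sigma_\alpha - \sigma_\beta = \lambda c_{\alpha\beta} + F^* v_{\alpha\beta}$, and set $\nabla \sigma_\alpha = \lambda \zeta_\alpha$. Two connections as in the statement differ by a section of $T^p \otimes K$, which has negative degree. This gives uniqueness, and hence invariance. By (\ref{eqn:zeta}), if $\sigma_\alpha + y F^* \partial_u$ is horizontal, then $\lambda u^{p-1} du$ is exact, so $\lambda = 0$.

If $w = 0$, then by uniqueness the splitting of the extension is horizontal. Thus $\lambda = 0$, and by Cartier descent $v = 0$. Since $k$ is perfect, it follows that $\dim V = e$.
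\end{proof}

\section{Frobenius Arguments}

We first restrict the possible orders of invariant principal parts. We then represent the elements of $V$ by such principal parts, and deduce Theorem \ref{mainthm}.

\subsection{Properties of Invariant Principal Parts}

The following lemma is our source of instability.

\begin{lemma}
\label{Unstable}
Let $E$ be an invariant bundle of rank two, with an invariant line subbundle $L$ such that $2 \deg L \neq \deg E$. Then $F^{n*}E$ is unstable for some $n \geq 0$.
\end{lemma}

\begin{proof}
Suppose not. Choose a finite field over which $X$, $E_X$ and a point of $X$ are defined. Over this field there are only finitely many semistable bundles of rank two and degree $0$ or $1$. The sequence $F^{n*} \End E_X$ is therefore eventually periodic, and the same holds on $Y$. A bundle isomorphic to its pullback by a positive power of $F$ becomes trivial on a finite \'etale cover \cite[Satz 1.4]{LS}. After replacing $E$ and $L$ by Frobenius pullbacks, we may thus assume that $\End E_X$ and $\End E_Y$ become trivial on finite \'etale covers.

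Let $\Omega$ be the maximal unramified extension of $k(Z)$. It is also the maximal unramified extension of $k(X)$ and of $k(Y)$, with Galois groups $G_X$ and $G_Y$, say. Let $U$ be the space of global sections of $\End E$ on the corresponding pro-\'etale cover. This is a $k$-vector space of dimension four, on which $G_X$ and $G_Y$ act linearly through finite quotients. Because $k = \overline{\mathbb{F}}_p$, the two images generate a finite subgroup $G \subset GL(U)$.

The invariant line subbundle $N = \mathcal{H}om(E/L,L)$ of $\End E$ defines a line in $U \otimes_k \Omega$, that is, an $\Omega$-point of the projective space $\mathbb{P}(U)$. This line is stable under the diagonal actions of $G_X$ and $G_Y$. Its image in $\mathbb{P}(U)/G$ is therefore fixed by both Galois groups, so its affine coordinates lie in $k(X) \cap k(Y) = k$. Since $\mathbb{P}(U) \to \mathbb{P}(U)/G$ is finite, the line is defined over $k$. Hence $N$ is trivial on a finite \'etale cover. This contradicts $\deg N = 2 \deg L - \deg E \neq 0$.
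\end{proof}

It follows that distinct orders are far apart.

\begin{corollary}
\label{Doubling}
If an invariant line bundle $M$ has invariant principal parts $\varphi_1, \varphi_2$ of orders $0 < j_1 < j_2$, then $2 j_1 < j_2$.
\end{corollary}

\begin{proof}
Let $E$ be the kernel of the surjection
$$ \cO \oplus \cO \to M(j_2S)/M, \qquad (y_1,y_2) \mapsto y_1 \varphi_1 + y_2 \varphi_2 . $$
It is invariant of degree $-j_2 s$, and its line subbundle $0 \oplus \cO(-j_2S)$ also has degree $-j_2 s$. The formation of $E$ commutes with Frobenius pullback, which does not change $j_2/j_1$. By Lemma \ref{Unstable}, we may assume that $E$ has an invariant line subbundle $N$ with $\deg N > -j_2 s/2$.

The generic fiber of $N$ is a line in $k(Z)^2$ defined over both $k(X)$ and $k(Y)$, so it is spanned by a constant vector $(y_1,y_2)$. Then $N \cong \cO(-jS)$, where $j$ is the order of $y_1 \varphi_1 + y_2 \varphi_2$. Since $j < j_2/2$, we must have $y_2 = 0$ and $j = j_1$.
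\end{proof}

The orders also satisfy a $p$-adic constraint. It rests on the following case.

\begin{lemma}
\label{NoFunctions}
The bundle $\cO$ has no nonzero invariant principal part.
\end{lemma}

\begin{proof}
Let $\varphi$ be one. The classes $\delta(\varphi^{p^n})$ in $H^1(X,\cO) \oplus H^1(Y,\cO)$ are all defined over one finite field, so $\delta(\varphi^{p^n} - \varphi^{p^m}) = 0$ for some $n > m$. Thus $\varphi^{p^n} - \varphi^{p^m} \neq 0$ is the principal part of a function in $k(X)$ and of a function in $k(Y)$. These nonconstant functions differ by a constant on $Z$, so $\cC$ has a core, a contradiction.
\end{proof}

We write $v_p$ for the $p$-adic valuation.

\begin{corollary}
\label{Valuation}
Let $Q \geq 1$, and suppose that $T^Q$ has invariant principal parts $\varphi_1, \varphi_2$ of orders $0 < j_1 < j_2 < Q\kappa/s$. Then
$$ v_p(Q\kappa - j_1 s) < v_p(Q\kappa - j_2 s). $$
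\end{corollary}

\begin{proof}
Suppose not, and put $t = j_2 - j_1$. Then $v_p(ts) \geq v_p(Q\kappa - j_2 s)$, so
$$ Bts = A(Q\kappa - j_2 s) $$
for positive integers $A,B$ with $p \nmid B$. Let $L = T^Q(j_2S)$. The bundle $L^A(BtS)$ has degree zero and is of the form $K^x(-yS)$. With $a,b$ as in Lemma \ref{Divisors}, the vector $(x,y)$ is an integer multiple of $(a,b)/\gcd(a,b)$. Multiplying $A$ and $B$ by $\gcd(a,b)$, which is prime to $p$, we obtain an invariant isomorphism $L^{-A} \cong \cO(tS)^B$.

Now $\varphi_2$ is an invariant generator of $L$ on the subscheme $j_2S$, which contains $tS$. Hence $\theta = \varphi_2^{-A}$ is an invariant generator of $\cO(tS)^B|_{tS}$. The ratio $\epsilon$ of the leading terms of $\varphi_2$ and $\varphi_1$ is an invariant generator of $\cO(tS)|_S$. Invariant functions on $S$ are constant, so after scaling $\theta$ we have $\theta|_S = \epsilon^B$.

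Since $p \nmid B$, on each of the three curves there is a unique generator $\psi$ of $\cO(tS)|_{tS}$ with $\psi^B = \theta$ and $\psi|_S = \epsilon$. By uniqueness, $\psi$ is invariant. As $\cO(tS)|_{tS} = \cO(tS)/\cO$, this contradicts Lemma \ref{NoFunctions}.
\end{proof}

We now return to $V$. Let $w \in V$ be nonzero. For $q = p^n$ with $n \geq 1$, let
$$ 0 \to T^q \to E_q \to \cO \to 0 $$
be the extension with class $F^{(n-1)*}w$. If $w = F^*v$, we also let $E_1$ be the extension with class $v$. By Lemma \ref{Unstable}, some $E_q$ is unstable. We call the least such $q$ the \textit{level} of $w$.

\begin{proposition}
\label{Level}
Let $w \in V$ be nonzero, of level $q$. Then $\cC$ has a clump $S$, and the class of $E_q$ is the coboundary of an invariant principal part of order $j \geq 1$ with
\begin{equation}
\label{eqn:upper}
2js < q\kappa .
\end{equation}
If $q > 1$, then there is an integer $i \geq j-1$ such that
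\begin{equation}
\label{eqn:mass}
K^{q-1} \cong \cO((2j-i)S), \qquad \text{and hence} \qquad (2j-i)s = (q-1)\kappa .
\end{equation}
If $q \geq 4$, then $(i,j) = (0,1)$. If $q = 3$, then $(i,j)$ is $(0,1)$ or $(1,2)$.
\end{proposition}

\begin{proof}
Let $L \subset E_q$ be the maximal destabilizing subbundle. Since $\deg L > -q\kappa/2 > \deg T^q$, it maps isomorphically onto $\cO(-D) \subset \cO$, where $D$ is an invariant effective divisor with $2 \deg D < q\kappa$. If $q = 1$, then $D \neq 0$ because $E_1$ is not split.

Suppose that $q > 1$. We claim that $L$ is not horizontal. If $q = p$ and $\lambda \neq 0$, we use the connection of Lemma \ref{Connection}. If $L$ were horizontal, then so would be its rational section lifting $1$, contrary to that lemma. In all other cases $E_q = F^*E_{q/p}$, and we use the canonical connection. If $L$ were horizontal, it would descend to a subbundle destabilizing $E_{q/p}$, contrary to the definition of $q$.

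The second fundamental form $L \to (E_q/L) \otimes K$ is therefore a nonzero invariant section of $K^{1-q}(2D)$. In particular, $D \neq 0$ here as well. In both cases, Lemma \ref{Divisors} gives a clump with $D = jS$, and (P1) gives the principal part. For $q>1$, let $iS$ be the divisor of the second fundamental form. This yields (\ref{eqn:mass}).

Near a point of $S$, let $\tau$ be a horizontal generator of $T^q$ and let $\sigma$ be a regular lift of $1$. Then $\nabla \sigma = \tau \otimes \eta$ for a regular form $\eta$. The subbundle $L$ is generated by $\tau + y\sigma$, where $y$ vanishes to order $j$, and $\sigma$ generates $E_q/L$. We have
$$ \nabla(\tau + y\sigma) \equiv \sigma \otimes (dy - y^2 \eta) \pmod L, $$
so $i \geq j-1$.

Finally, (\ref{eqn:upper}) and (\ref{eqn:mass}) give $q(2j-i) > 2j(q-1)$. Thus
$$ iq < 2j \leq 2i+2 , $$
and the last two statements follow.
\end{proof}

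\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{mainthm}]

\textbf{Part (1).} By Lemma \ref{Connection}, there is a nonzero $w \in V$. Proposition \ref{Level} gives the clump, and Lemma \ref{Divisors} gives the invariant form. Suppose that $s \geq \kappa$. Then (\ref{eqn:upper}) forces $q > 1$, and (\ref{eqn:upper}) and (\ref{eqn:mass}) give $is < \kappa$. Hence $i = 0$ and $j = 1$, so $2s = (q-1)\kappa$.

\textbf{Part (2).} Choose a basis of $V$, and let $Q = p^n$, with $n \geq 1$, be at least the level of each basis element. By Proposition \ref{Level}, the image of each basis element under $F^{(n-1)*}$ is the coboundary of an invariant principal part of $T^Q$ of order less than $Q\kappa/2s$. Taking linear combinations, we obtain such a principal part $\varphi_w$ for every $w \in V$, depending semilinearly on $w$.

Let $w \neq 0$. By (P1), its bundle $E_Q$ is unstable, so its level $q$ is at most $Q$. By (P2), $\varphi_w$ is the $(Q/q)$-th power of the principal part in Proposition \ref{Level}. Thus $\varphi_w$ has order $jQ/q > 0$. It follows that the $\varphi_w$ form a vector space of dimension $e$. By (P3), this space has a basis with orders
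$$ 0 < j_1 < j_2 < \cdots < j_e < Q\kappa/2s . $$
Corollary \ref{Doubling} now gives
\begin{equation}
\label{eqn:small}
\frac{j_1 s}{Q\kappa} < 2^{-e} \leq \frac14 .
\end{equation}

Let $w$ correspond to the basis element of order $j_1$, so that $j_1 = jQ/q$. If $q > 1$, then (\ref{eqn:mass}) gives
$$ \frac{j_1 s}{Q\kappa} = \frac{js}{q\kappa} \geq \frac{q-1}{2q} \geq \frac14 , $$
contradicting (\ref{eqn:small}). Therefore $q = 1$, and $j_1$ is a positive multiple of $Q$. The inequality $2^e s < \kappa$ follows from (\ref{eqn:small}).

Moreover, $Q$ divides $Q\kappa - j_1 s$. Applying Corollary \ref{Valuation} to consecutive orders, we find that $p^{e-1}Q$ divides $Q\kappa - j_e s$. This integer lies strictly between $0$ and $Q\kappa$, so $p^{e-1} < \kappa$.

\textbf{Part (3).} Apply Proposition \ref{Level} to $w = o$. Its level satisfies $q \geq p \geq 3$, so either $2s = (q-1)\kappa$, or $q = 3$ and $3s = 2\kappa$. In both cases $4s > \kappa$, and hence $e = 1$ by part (2). Since $p \notin \fm^2$, the ideal $\fm$ is generated by $p$. Thus $R$ is a quotient of $W(k)$ that surjects onto $W_2(k)$. If $p \geq 5$, then $(i,j) = (0,1)$, and (\ref{eqn:mass}) is the remaining assertion.
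\end{proof}

\subsection{Igusa Curves}

We close by showing that the bound on $e$ has the right order of growth. Let $X$ be a connected component of the reduction of a Shimura curve attached to an indefinite quaternion division algebra over $\mathbb{Q}$. We take the discriminant prime to $p$, and a fine level structure prime to $p$. Let $\cC$ be the Hecke correspondence on $X$ at a prime $\ell$ not dividing $p$, the discriminant or the level. It is \'etale and has no core (see \cite[\S 3]{KS}).

We recall the standard facts about this example; see \cite{Buzzard}. There is an invariant $p$-divisible group of height two and dimension one, whose Hodge bundle $\omega$ satisfies $\omega^2 \cong K$. The Hasse invariant is a section of $\omega^{p-1}$ whose divisor is the reduced supersingular locus $S$. The Igusa cover of level $p^n$ is Galois with group $(\mathbb{Z}/p^n)^\times$, totally ramified over $S$ and \'etale elsewhere. On it, the Hasse invariant is the $(p-1)$-th power of a section of $\omega$. Near $S$ the cover is the same as for elliptic modular curves, so its different has exponent $p^{2n-1} - 2p^{n-1}$ \cite[\S 12.9]{KM}.

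The Igusa covers of $X$, $Y$ and $Z$ form an \'etale correspondence $\cC_n$, as in \cite[\S 3]{Core}. It has no core, because the elementary symmetric functions of the $(\mathbb{Z}/p^n)^\times$-conjugates of an invariant function are invariant functions on $\cC$. Let $S_n$ be the reduced preimage of $S$, and let $g_n$ be the genus of the cover of $X$.

\begin{proposition}
\label{Igusa}
We have $2g_n - 2 = p^{2n-1}(p-1)(g-1)$ and $\dim H^1(\cC_n,T) \geq n-1$.
\end{proposition}

\begin{proof}
Two invariant line bundles that are isomorphic on both ends of a correspondence are invariantly isomorphic, since the two isomorphisms differ by a constant. On $\cC_n$, the facts above therefore give invariant isomorphisms
$$ \omega \cong \cO(p^{n-1}S_n), \qquad K \cong \cO(p^{2n-1}S_n). $$
The genus formula follows, as $s = (p-1)(g-1)$.

On $\cC$, the residue map is an invariant trivialization of $K(S)|_S \cong \omega^{p+1}|_S$. Put $N = \cO(S_n)|_{S_n}$. Then $N^{p^{n-1}(p+1)}$ has an invariant generator. Since $p$-th roots in $k$ exist and are unique, so does $N^{p+1}$.

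For $1 \leq m \leq n-1$, let $c = p^{2(n-m)}$. Since $c \equiv 1 \pmod{p+1}$, the bundle $N^{1-c}$ has an invariant generator. In other words, $\cO(-cS_n)$ has an invariant principal part of order one. Its $p^{2m-1}$-th power is an invariant principal part of $\cO(-p^{2n-1}S_n) \cong T$, of order $p^{2m-1}$.

These $n-1$ principal parts have distinct orders. A nontrivial linear combination of them thus has order $j$ with $0 < j < p^{2n-1}$. Its coboundary is nonzero, because $T(jS_n)$ has negative degree.
\end{proof}

\begin{thebibliography}{JRXY06}

\bibitem[Bel20]{Bellaiche}
J.~Bella\"iche, \emph{On self-correspondences on curves}, arXiv:2004.09689.

\bibitem[Buz97]{Buzzard}
K.~Buzzard, \emph{Integral models of certain Shimura curves}, Duke Math. J. \textbf{87} (1997), 591--612.

\bibitem[DI87]{DI}
P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987), 247--270.

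\bibitem[HP14]{HP}
E.~Hallouin and M.~Perret, \emph{Recursive towers of curves over finite fields using graph theory}, Mosc. Math. J. \textbf{14} (2014), 773--806.

\bibitem[JRXY06]{JRXY}
K.~Joshi, S.~Ramanan, E.~Z. Xia and J.-K. Yu, \emph{On vector bundles destabilized by Frobenius pull-back}, Compos. Math. \textbf{142} (2006), 616--630.

\bibitem[Kat70]{Katz}
N.~M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem[KM85]{KM}
N.~M. Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108, Princeton Univ. Press, 1985.

\bibitem[Kri17]{Rank2}
R.~Krishnamoorthy, \emph{Rank 2 local systems, Barsotti--Tate groups, and Shimura curves}, arXiv:1711.04797.

\bibitem[Kri18]{Core}
R.~Krishnamoorthy, \emph{Correspondences without a core}, Algebra Number Theory \textbf{12} (2018), 1173--1214; arXiv:1704.00335.

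\bibitem[KS20]{KS}
R.~Krishnamoorthy and M.~Sheng, \emph{Periodicity of Hitchin's uniformizing Higgs bundles}, arXiv:2011.03272.

\bibitem[LS77]{LS}
H.~Lange and U.~Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. \textbf{156} (1977), 73--83.

\bibitem[LSZ19]{LSZ}
G.~Lan, M.~Sheng and K.~Zuo, \emph{Semistable Higgs bundles, periodic Higgs bundles and representations of algebraic fundamental groups}, J. Eur. Math. Soc. \textbf{21} (2019), 3053--3112.

\bibitem[Mar91]{Margulis}
G.~A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[Moc96]{MochizukiOrd}
S.~Mochizuki, \emph{A theory of ordinary $p$-adic curves}, Publ. Res. Inst. Math. Sci. \textbf{32} (1996), 957--1152.

\bibitem[Moc98]{MochizukiCorr}
S.~Mochizuki, \emph{Correspondences on hyperbolic curves}, J. Pure Appl. Algebra \textbf{131} (1998), 227--244.

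\end{thebibliography}

\end{document}
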